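\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cM}{{\mathcal M}}

\begin{document}

\title{Comparing Reticulation-Visible Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\cN$ and $\cN'$ be reticulation-visible networks on a finite set $X$. Gunawan, DasGupta, and Zhang asked how to decide whether $\cN$ and $\cN'$ display the same trees. We show that this problem is coNP-complete, even if every reticulation has in-degree at most three and $\cN'$ is obtained from $\cN$ by deleting one arc. We also show that deciding whether $\cN'$ displays every tree displayed by $\cN$ is coNP-complete for binary reticulation-visible networks. In contrast, it takes polynomial time if $\cN'$ is a binary galled network, whatever the network $\cN$.
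\end{abstract}

\maketitle

\section{Introduction}

A phylogenetic network displays one tree for each way of tracing a gene through its reticulation events. Two networks that display the same trees explain the same gene trees, so it is natural to ask when this happens. For a single tree, the algorithmic picture is well understood. Deciding whether a network displays a given tree is NP-complete~\cite{kan08}, but Bordewich and Semple~\cite{bor16} and, independently, Gunawan, DasGupta, and Zhang~\cite{gun17} gave polynomial-time algorithms for reticulation-visible networks. Linear time is now known to suffice~\cite{gun18,wel18}. Gunawan, DasGupta, and Zhang went on to ask how to decide whether two reticulation-visible networks display the same trees. We show that this cannot be done in polynomial time unless $\mathrm{P}=\mathrm{NP}$. The remainder of this section gives the definitions and precise statements.

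Let $X$ be a non-empty finite set. A {\em phylogenetic network on $X$} is an acyclic digraph without parallel arcs whose vertices are of the following kinds:
\begin{enumerate}[(i)]
\item a single {\em root}, with in-degree zero and out-degree two;
\item {\em leaves}, with in-degree one and out-degree zero, which form the set $X$;
\item {\em tree vertices}, with in-degree one and out-degree two; and
\item {\em reticulations}, with in-degree at least two and out-degree one.
\end{enumerate}
When $|X|=1$, the network is a single vertex. As in~\cite{gun17}, reticulations may have any in-degree, and we call a network {\em binary} if they all have in-degree two. A {\em phylogenetic tree} is a network without reticulations. A network $\cN$ on $X$ {\em displays} a phylogenetic tree $\cT$ on a subset of $X$ if some subgraph of $\cN$, called an {\em embedding} of $\cT$, is a subdivision of $\cT$. The {\em display set} $T(\cN)$ consists of the trees on all of $X$ that $\cN$ displays. We study two problems.

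\medskip
\noindent {\sc Display-Set Equivalence} \\
\noindent {\em Instance:} Phylogenetic networks $\cN$ and $\cN'$ on $X$. \\
\noindent {\em Question:} Is $T(\cN)=T(\cN')$?

\medskip
\noindent {\sc Display-Set Containment} \\
\noindent {\em Instance:} Phylogenetic networks $\cN$ and $\cN'$ on $X$. \\
\noindent {\em Question:} Is $T(\cN)\subseteq T(\cN')$?

\medskip
A leaf $x$ {\em verifies} a vertex $v$ if $v$ lies on every directed path from the root to $x$. A vertex is {\em visible} if some leaf verifies it, and a network is {\em reticulation-visible} if all of its reticulations are visible. Two subclasses are widely studied. In a {\em tree-child} network, each non-leaf vertex has a child that is not a reticulation. A binary network is {\em galled} if the two parents of each reticulation lie in the same component of the forest obtained by deleting all reticulations. (See~\cite{gun17} for the equivalence with the usual definition.)

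D\"ocker, Linz, and Semple showed that both problems are $\Pi_2^P$-complete for arbitrary binary networks, and that deciding whether two display sets intersect is NP-complete even for tree-child networks~\cite{doe19}. They also solved {\sc Display-Set Equivalence} in quadratic time for two binary tree-child networks, one of which is normal~\cite{doe21}. Linz and Semple~\cite{lin22} considered the case in which $\cN'$ arises from $\cN$ by deleting one arc. This case is $\Pi_2^P$-complete in general and polynomial for binary tree-child networks. To our knowledge, neither of our two problems was known to be hard for any class of networks in which a single tree can be located efficiently. Our main result is the following.

\begin{theorem}
{\sc Display-Set Equivalence} is coNP-complete for reticulation-visible networks. This holds even if every reticulation has in-degree at most three and $\cN'$ is obtained from $\cN$ by deleting one arc and suppressing its tail.
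\label{equivalence}
\end{theorem}

If $\cN$ is a tree, then {\sc Display-Set Containment} is the problem solved in~\cite{bor16}. The next theorem shows that this solution does not extend even to very simple networks $\cN$.

\begin{theorem}
{\sc Display-Set Containment} is coNP-complete for binary reticulation-visible networks. This holds even if $\cN$ is both tree-child and galled.
\label{containment}
\end{theorem}

The difficulty comes from reticulations of $\cN'$ whose parents lie in different components. Without them, no assumption on $\cN$ is needed.

\begin{theorem}
Let $\cN$ be any phylogenetic network on $X$, and let $\cN'$ be a binary galled network on $X$. Then whether $T(\cN)\subseteq T(\cN')$ can be decided in polynomial time. In particular, {\sc Display-Set Equivalence} can be decided in polynomial time for binary galled networks.
\label{galled}
\end{theorem}

We add two remarks. First, both hardness proofs are reductions of linear size from {\sc 3-SAT}. Hence, under the Exponential Time Hypothesis~\cite{imp01}, neither problem can be solved in time $2^{o(|X|)}$. A binary reticulation-visible network has at most $3|X|-3$ reticulations~\cite{bor16}, so exhaustive search solves the problem in Theorem~\ref{containment} in time $2^{O(|X|)}$, and this is then optimal up to the constant in the exponent.

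Second, a reticulation of in-degree three can be replaced by two consecutive reticulations without changing the display set. So {\sc Display-Set Equivalence} is also coNP-hard for binary networks in which the child of each invisible reticulation is a visible reticulation. A single tree can still be located in such networks in linear time~\cite{wel18}. We do not settle {\sc Display-Set Equivalence} for networks that are both binary and reticulation-visible, which is the form in which the question is restated in~\cite{doe21}. Theorem~\ref{containment} shows that it cannot be solved by a general test for each of the two inclusions, unless $\mathrm{P}=\mathrm{NP}$.

Section~\ref{prelim} introduces notation and places both problems in coNP. Theorems~\ref{equivalence} and~\ref{containment} are proved in Sections~\ref{reduction} and~\ref{binary}. Section~\ref{algorithm} describes the algorithm for Theorem~\ref{galled} and proves it correct, and Section~\ref{running} bounds its running time.

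\section{Preliminaries}
\label{prelim}

A vertex $u$ is {\em below} a vertex $v$, and $v$ is {\em above} $u$, if there is a directed path, possibly of length zero, from $v$ to $u$. Two vertices are {\em comparable} if one is below the other. A {\em cluster} of a tree is the set of leaves below one of its vertices. We write $(t_1,t_2)$ for the tree whose root has the subtrees $t_1$ and $t_2$, and $ab|c$ for the {\em triple} $((a,b),c)$. The {\em restriction} $\cT|Y$ is the tree on $Y$ displayed by $\cT$. Distinct trees on the same leaves differ on some triple.

A {\em switching} $\sigma$ of a network $\cN$ selects one arc into each reticulation. Deleting the other arcs into reticulations leaves a spanning tree $\cN_\sigma$. For a vertex $v$, let $C_\sigma(v)$ be the set of elements of $X$ below $v$ in $\cN_\sigma$, and let $\cT_\sigma(v)$ be the tree, possibly empty, that $\cN_\sigma$ induces on this set. When $v$ is the root, we write $\cT_\sigma$. Every embedding is contained in some $\cN_\sigma$. Hence $T(\cN)$ is the set of all trees $\cT_\sigma$, and the trees that $\cN$ displays on subsets of $X$ are their restrictions. The following is immediate from the definitions.

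\begin{lemma}
Let $\sigma$ be a switching, $v$ a vertex, and $a,b,c$ distinct leaves.
\begin{enumerate}[{\rm (i)}]
\item If $C_\sigma(v)$ is non-empty, then it is a cluster of $\cT_\sigma$. In particular, if it contains $a$ and $b$ but not $c$, then $\cT_\sigma$ displays $ab|c$.
\item If $v$ is the last common ancestor of $a$ and $b$ in $\cN_\sigma$, and $\cT_\sigma$ displays $ab|c$, then $c\notin C_\sigma(v)$.
\end{enumerate}
\label{basic}
\end{lemma}

We specify networks by lists of equations such as $P'=((P,y),(P,y'))$. Each pair of brackets is a new vertex with an arc towards each of its two entries, and the equation names the outermost one. The two entries of the outermost brackets are the {\em left} and {\em right} sides of that vertex. A {\em name} is a leaf or a named vertex, and each occurrence of a name inside brackets is a {\em port} of that name. If a name has one port, the corresponding arc goes directly to it. If it has $k\ge 2$ ports, the $k$ arcs go to a new reticulation whose child is the named vertex or leaf. The one name without ports is the root. Thus a switching chooses one port for every other name, and we say that the name {\em uses} this port.

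The next lemma is known~\cite{bor16,gun17,gun18}. We include a short proof that applies to all in-degrees.

\begin{lemma}
Whether a reticulation-visible network $\cN$ on $X$ displays a tree $\cT$ on $X$ can be decided in polynomial time. Hence both of our problems are in coNP for reticulation-visible networks.
\label{locate}
\end{lemma}

\begin{proof}
For each reticulation $r$, fix a leaf $x_r$ that verifies it. Working upwards from the leaves, say that a vertex $v$ of $\cN$ {\em supports} a vertex $t$ of $\cT$ if one of the following holds:
\begin{enumerate}[(i)]
\item $v$ is a leaf and $t=v$;
\item $v$ is a reticulation, its child supports $t$, and $x_v$ is below $t$; or
\item $v$ has two children, and either one of them supports $t$, or they support the two children of $t$, one each.
\end{enumerate}
This relation is computable in polynomial time. If $\cT=\cT_\sigma$, then by induction each $v$ with $C_\sigma(v)\neq\emptyset$ supports the vertex of $\cT$ with cluster $C_\sigma(v)$. So the root of $\cN$ supports the root of $\cT$.

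Conversely, suppose that the one root supports the other. Unwinding the definition gives, for each vertex $t$ of $\cT$, a directed path $Q_t$ of vertices that support $t$. If $t$ is a leaf, then $Q_t$ ends at $t$. Otherwise, the paths of the two children of $t$ start at distinct children of the last vertex of $Q_t$. These paths form an embedding provided they are disjoint.

By acyclicity, paths of distinct comparable vertices are disjoint. Suppose that paths of non-comparable vertices meet, and let $u\in Q_t\cap Q_{t'}$ be the first such meeting point in a topological order of $\cN$. If $u$ is a reticulation, then $x_u$ is below both $t$ and $t'$, which is impossible. So $u$ has a unique parent, and by the choice of $u$ this parent lies on only one of the paths. Then $t$ and $t'$ are siblings whose paths both start at $u$, a contradiction.

Finally, a tree displayed by one network but not by the other certifies a negative answer to the corresponding problem.
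\end{proof}

\section{The Reduction}
\label{reduction}

In this section we prove Theorem~\ref{equivalence}. Let $I$ be an instance of {\sc 3-SAT} with $n$ variables and $m\ge 1$ clauses. We construct a network $\cN$ with an arc $e$ whose deletion changes the display set if and only if $I$ is satisfiable.

The idea is as follows. Certain leaves, called markers, can be attached either early or late. Deleting $e$ forces the first marker to be attached late. To keep the displayed tree unchanged, the second marker may then have to be attached late as well, then the third, and so on. The last marker cannot move, so a tree is lost if this chain reaction reaches the end. The reaction passes a gate only if one of a prescribed set of leaves is attached there, and no leaf can serve two gates.

Chains of markers resemble the caterpillar ladders of~\cite{lin22}. The device of letting one path choose a truth assignment by using up literals goes back to Even, Itai, and Shamir~\cite{eve76}.

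\subsection{Construction}

For each occurrence of a literal in a clause, take a leaf, called a {\em literal leaf}. The network is built in {\em stages}. A stage takes as input a vertex $P$ and a leaf $y$, and gives as output a vertex $P'$ and a leaf $y'$. The leaves $y$ and $y'$ are {\em markers}. There are three kinds of stage:
\begin{align*}
\text{\em step:}\qquad P'&=\bigl((P,y'),\ y\bigr),\\
\text{\em gate:}\qquad P'&=\bigl((P,y),\ ((P,S),y')\bigr),\\
\text{\em merge:}\qquad P'&=\bigl((((R_0,R_1),y),y'),\ ((R_0,R_1),y')\bigr).
\end{align*}
In a gate, $S$ is a non-empty set of literal leaves, bracketed arbitrarily. A merge takes two input vertices $R_0$ and $R_1$ in place of $P$. In each stage, the port of $y$ is called {\em late} and the ports of $y'$ are called {\em early}. Output markers are new leaves, with one exception noted below.

Stage $0$ is the equation $P_0=(x,y_0)$, where $x$ and $y_0$ are leaves. The port of $y_0$ here is early, and $e$ is the corresponding arc. Next, for each variable $v$ in turn, do the following, starting from the current output $(P,y)$.
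\begin{enumerate}[(1)]
\item For each $i\in\{0,1\}$, build a sequence of stages, called {\em branch $i$} of $v$, starting from the input $(P,y)$. It consists of two steps, followed by a gate with $S=\{\ell\}$ for each literal leaf $\ell$ of $v$ that is false when $v=i$. Let $w_i$ be the output marker of the first step, and $R_i$ the output vertex of the last stage. The last stages of the two branches share the same output marker $z$.
\item Apply a merge to $R_0$, $R_1$, and $z$.
\item Apply a step to the output of the merge.
\end{enumerate}
Finally, for each clause in turn, apply a gate in which $S$ consists of the literal leaves of that clause. This completes $\cN$. Let $\cN'$ be obtained from $\cN$ by deleting $e$ and suppressing $P_0$. Then $T(\cN')$ consists of the trees $\cT_\sigma$ for which $\sigma$ avoids $e$.

\begin{lemma}
Both $\cN$ and $\cN'$ are reticulation-visible networks with $O(n+m)$ vertices, and all their reticulations have in-degree at most three.
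\label{valid}
\end{lemma}

\begin{proof}
The size bound is clear. No pair of brackets has the same name as both entries, so there are no parallel arcs. For each variable, three markers have three ports: the input marker of the branches, their common output marker, and the output marker of the merge. Every other name has at most two ports.

A reticulation whose child is a leaf is visible. All ports of an output vertex lie in the stages that take it as input. Hence $x$ verifies every output vertex that is not in a branch. Both ports of $w_i$ lie in the first two steps of its branch. So $w_i$ verifies the output vertex of the second step and all later output vertices of that branch, including $R_i$. The output vertex of the first step has only one port. This accounts for all reticulations of $\cN$, and deleting $e$ preserves visibility.
\end{proof}

\subsection{Correctness}

The {\em route} of a truth assignment $\alpha$ is the sequence of stages obtained by omitting branch $1-\alpha(v)$ of each variable $v$. Number its stages $0,1,\ldots,k$, and let $(P_j,y_j)$ be the output of stage $j$. For $j<k$, the marker $y_j$ has exactly one late port on the route, and it lies in stage $j+1$. Stage $k$ is a gate, $P_k$ is the root, and $y_k$ has only one port.

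A switching $\sigma$ of $\cN$ determines a truth assignment: set $v=i$ if the common input vertex of the two branches of $v$ uses its port in branch $i$. We call the route of this assignment the {\em route of $\sigma$}. Along it, $P_{j-1}$ uses a port in stage $j$ for each $j\ge1$, so $x\in C_\sigma(P_j)$ for all $j$. A gate is {\em open} if some member of its set $S$ uses its port in that gate.

\begin{lemma}
If every gate on the route of $\sigma$ is open, then $I$ is satisfiable.
\label{open}
\end{lemma}

\begin{proof}
Let $\alpha$ be the assignment determined by $\sigma$. A literal leaf that is false under $\alpha$ is the only member of $S$ for some gate in a branch on the route, so it uses its port there. Hence the gate of each clause is opened by a literal leaf that is true under $\alpha$.
\end{proof}

\begin{lemma}
If some gate on the route of $\sigma$ is not open, then $\cN'$ displays $\cT_\sigma$.
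\label{repair}
\end{lemma}

\begin{proof}
We may assume that $\sigma$ uses $e$. Stage numbers refer to the route of $\sigma$. For $j<k$, say that a switching $\tau$ with this route {\em defers} $y_j$ if it avoids $e$ and the following hold:
\begin{enumerate}[(D1)]
\item the marker $y_j$ uses an early port of stage $j$ in $\sigma$, and its late port of stage $j+1$ in $\tau$;
\item apart from this late port, $\sigma$ and $\tau$ use the same ports outside stages $0,\ldots,j$; and
\item $\cT_\sigma(P_j)=(\cT_\tau(P_j),y_j)$.
\end{enumerate}
Moving $y_0$ to its late port in stage $1$ turns $\sigma$ into a switching that defers $y_0$.

Suppose that $\tau$ defers $y_j$. Write $(P,y)$ and $(P',y')$ for the input and output of stage $j+1$, and put $U=\cT_\tau(P)$. We modify $\tau$ so that one of two things happens. Either we {\em stop}, having changed only ports of stage $j+1$ and obtained $\cT_\tau(P')=\cT_\sigma(P')$, or we {\em continue} with a switching that defers $y'$. Call $y'$ {\em present} if, in $\sigma$, it uses a port of stage $j+1$.

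{\em Step.} If $y'$ is not present, then both switchings give $(U,y)$ at $P'$, and we stop. Otherwise $\cT_\sigma(P')=((U,y),y')$. Moving $y'$ to its late port makes $\cT_\tau(P')=(U,y)$, and we continue.

{\em Gate.} If $P$ uses its left port in $\sigma$, then both switchings give $(U,y)$ on the left side of $P'$ and agree on the right side, so we stop. Otherwise, change $\tau$ so that $P$ uses its left port. If the gate is not open, or $y'$ is not present, then the two switchings now give the same tree at $P'$, and we stop. In the remaining case,
$$\cT_\sigma(P')=(((U,y),s),y'),$$
where $s$ is the tree on the literal leaves attached at this gate. Moving $y'$ to its late port makes $\cT_\tau(P')=((U,y),s)$, and we continue.

{\em Merge.} Here $P=R_i$ for some $i$. Let $s=\cT_\sigma(R_{1-i})$. This tree contains $w_{1-i}$, and it equals $\cT_\tau(R_{1-i})$ by (D2). Change $\tau$ so that $R_i$ uses its left port and $R_{1-i}$ its right port. If $y'$ is not present, then both switchings give $((U,y),s)$ at $P'$, and we stop. If $y'$ is present, then $\cT_\sigma(P')$ is formed from the three subtrees $(U,y)$, $s$, and $y'$, so it is one of
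$$(((U,y),y'),s),\qquad ((U,y),(s,y')),\qquad (((U,y),s),y').$$
We obtain the first tree by letting $y'$ use its left port in $\tau$, and the second by letting it use its right port. In these cases we stop. In the third case, moving $y'$ to its late port makes $\cT_\tau(P')=((U,y),s)$, and we continue.

We continue past a gate only if it is open. So we stop no later than the first gate on the route that is not open, and in particular we never need to move $y_k$.

Suppose that we stop at stage $j+1$. Then $\sigma$ and $\tau$ use the same ports outside stages $0,\ldots,j+1$, and they give the same tree at $P_{j+1}$. None of $P_0,\ldots,P_j$ uses a port outside these stages. It follows that $\sigma$ and $\tau$ give the same tree at every vertex named outside these stages, and so $\cT_\tau=\cT_\sigma$. Since $\tau$ avoids $e$, the lemma follows.
\end{proof}

\begin{lemma}
If $I$ is satisfiable, then $T(\cN)\neq T(\cN')$.
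\label{lost}
\end{lemma}

\begin{proof}
Let $\alpha$ be a satisfying assignment, and choose a switching $\sigma$ with the route of $\alpha$ as follows. Each marker $y_j$ uses an early port in stage $j$, namely the right one if stage $j$ is a merge. In every gate and merge on the route, the input vertices use their right ports. Literal leaves that are false under $\alpha$ use their ports in the branches, and those that are true use their ports in the clause gates. The remaining choices lie inside the omitted branches and are arbitrary.

All gates on the route are open. Therefore, for $j\ge1$,
$$\cT_\sigma(P_j)=
\begin{cases}
(\cT_\sigma(P_{j-1}),y_j) & \text{if stage $j$ is a step,}\\
((\cT_\sigma(P_{j-1}),s_j),y_j) & \text{otherwise.}
\end{cases}$$
For a gate, $s_j$ is a non-empty tree of literal leaves. For a merge, it is the tree of the omitted branch, which contains no literal leaf and none of $y_0,\ldots,y_k$.

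Thus $\cT=\cT_\sigma$ is built by starting with $x$ and attaching the {\em pieces} $y_j$ and $s_j$ one after another above the root. Say that a leaf {\em precedes} another if it is $x$ or lies in an earlier piece. We use two facts. If $a$ and $b$ both precede $c$, then $\cT$ displays $ab|c$. Also, a cluster that contains a leaf $c$ and a leaf outside the piece of $c$ contains every leaf preceding $c$.

Suppose that $\cT_\tau=\cT$ for a switching $\tau$ that avoids $e$. Consider a variable $v$, and let $i=\alpha(v)$. The cluster $C_\tau(R_{1-i})$ contains $w_{1-i}$ but not $w_i$, and $w_i$ precedes $w_{1-i}$. So this cluster lies within the piece of $w_{1-i}$. Hence it contains neither $x$, nor a literal leaf, nor any of $y_0,\ldots,y_k$. It follows that $\tau$ has the same route as $\sigma$, and that all literal leaves and all of $y_0,\ldots,y_k$ use ports on this route.

In particular, the true literal leaves use their ports in the clause gates. Now let $\ell$ be a false literal leaf of $v$, and let $M$ be the output vertex of the merge of $v$. The cluster $C_\tau(M)$ contains $x$ and $w_{1-i}$, and $\ell$ precedes $w_{1-i}$, so $\ell\in C_\tau(M)$. No clause gate is below $M$, so $\ell$ uses its port in branch $i$. Thus every literal leaf uses the same port in $\tau$ as in $\sigma$.

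We show by induction on $j$ that, in $\tau$, the marker $y_j$ uses no port of stage $j$. This holds for $j=0$ because $\tau$ avoids $e$. Let $j\ge1$. By induction, $y_{j-1}$ uses its late port in stage $j$. We claim that there is a leaf $a$ preceding $y_j$ such that $P_j$ is the last common ancestor of $y_{j-1}$ and $a$ in $\cN_\tau$.

If stage $j$ is a step, take $a=x$. If it is a gate, take any leaf of $s_j$. If it is a merge with $P_{j-1}=R_i$, take $a=w_{1-i}$. In this last case we must check that $R_{1-i}$ uses its right port. Suppose it uses its left port. Then $\cT_\tau$ displays $xa|y_{j-1}$ if $R_i$ uses its left port, and $y_{j-1}a|x$ if $R_i$ uses its right port. Both are impossible, because $x$ and $y_{j-1}$ precede $a$. This proves the claim.

Since $y_{j-1}$ and $a$ precede $y_j$, Lemma~\ref{basic}(ii) gives $y_j\notin C_\tau(P_j)$, completing the induction. But the only port of $y_k$ lies in stage $k$. This contradiction shows that $\cT\notin T(\cN')$.
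\end{proof}

\begin{proof}[Proof of Theorem~\ref{equivalence}]
Clearly $T(\cN')\subseteq T(\cN)$. If $I$ is unsatisfiable, then Lemmas~\ref{open} and~\ref{repair} give the reverse inclusion. If $I$ is satisfiable, then the display sets differ by Lemma~\ref{lost}. The theorem now follows from Lemmas~\ref{locate} and~\ref{valid}.
\end{proof}

\section{Binary Networks}
\label{binary}

We next prove Theorem~\ref{containment}. In this reduction, the trees displayed by $\cN$ encode truth assignments, and $\cN'$ evaluates a Boolean formula on them.

Let $I$ be an instance of {\sc 3-SAT}. We may assume that each variable $v$ occurs both unnegated and negated, and we denote the two sets of occurrences by $L_v^+$ and $L_v^-$. Regard every occurrence $\ell$ of a literal as a new Boolean variable, and let
$$\Phi=\bigwedge_{C}\Bigl(\bigvee_{\ell\in C}\ell\Bigr)\ \wedge\ \bigwedge_{v}\Bigl(\Bigl(\bigwedge_{\ell\in L_v^+}\neg\ell\Bigr)\vee\Bigl(\bigwedge_{\ell\in L_v^-}\neg\ell\Bigr)\Bigr),$$
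where $C$ runs over the clauses. The formula says that an occurrence is selected from every clause, and that no two selected occurrences contradict each other. So $\Phi$ is satisfiable if and only if $I$ is.

View $\Phi$ as a binary tree of {\em nodes}, with output node $o$. Each node is an {\em input}, labelled $\ell$ or $\neg\ell$, or has the form $g\wedge h$ or $g\vee h$. Each variable $\ell$ belongs to exactly two inputs, and every assignment makes exactly one of them true.

Let $X$ consist of the variables $\ell$, a leaf $x_f$ for each input $f$, and a leaf $y_f$ for each node $f$. The network $\cN$ has root $W_o$ and is given by
$$W_f=
\begin{cases}
((x_f,\ell),y_f) & \text{if $f$ is an input with variable $\ell$,}\\
((W_g,W_h),y_f) & \text{if $f=g\wedge h$ or $f=g\vee h$.}
\end{cases}$$
The network $\cN'$ has root $V_o$ and is given by
$$V_f=
\begin{cases}
\bigl((x_f,y_f),\ \ell\bigr) & \text{if $f$ is an input with variable $\ell$,}\\
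\bigl((((V_g,y_g),V_h),y_f),\ ((V_h,y_h),V_g)\bigr) & \text{if $f=g\wedge h$,}\\
\bigl(((V_g,y_g),((V_h,y_h),y_f)),\ (V_g,V_h)\bigr) & \text{if $f=g\vee h$.}
\end{cases}$$
In $\cN'$, the port of $y_f$ in the equation for $V_f$ is its {\em early} port. If $f\neq o$, its other port is {\em late}.

Both networks are binary and have linear size. In $\cN$, only the leaves $\ell$ have two ports, and $\cN$ is tree-child and galled. For each node $f$, choose an input $g$ in the subformula $f$ and put $x(f)=x_g$. Then $x(f)$ verifies $V_f$, so $\cN'$ is reticulation-visible.

An assignment $\alpha$ to the variables of $\Phi$ determines a switching of $\cN$, in which each $\ell$ uses its port in the input that $\alpha$ makes true. Every switching arises in this way. Let $\cT_\alpha$ be the resulting tree. Write $t_f$ for its subtree at $W_f$, and define $t_f^-$ by $t_f=(t_f^-,y_f)$.

\begin{lemma}
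The network $\cN'$ displays $\cT_\alpha$ if and only if $\Phi$ is false under $\alpha$.
\label{evaluate}
\end{lemma}

\begin{proof}
Suppose that $\Phi$ is false under $\alpha$. We define a switching $\sigma$ of $\cN'$. Each $\ell$ uses its port in the input that is true. Each $y_f$ uses its early port if $f$ is false, and its late port if $f$ is true. This is possible because $o$ is false.

We choose the remaining ports inductively so that $\cT_\sigma(V_f)$ is $t_f$ if $f$ is false, and $t_f^-$ if $f$ is true. This already holds for inputs. Suppose it holds for the children $g$ and $h$ of $f$. If $V_g$ uses the port beside $y_g$, then the vertex $(V_g,y_g)$ carries $t_g$, whatever the value of $g$. If $g$ is false, then the other port of $V_g$ also delivers $t_g$. The same applies to $h$. The following choices therefore give the required tree at $V_f$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|} \hline
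$f$ & Values & Port of $V_g$ & Port of $V_h$ & $\cT_\sigma(V_f)$ \\ \hline
$g\wedge h$ & $h$ false & left & left & $t_f$ \\
$g\wedge h$ & $h$ true, $g$ false & right & right & $t_f$ \\
$g\wedge h$ & both true & left & right & $t_f^-$ \\
$g\vee h$ & both false & right & right & $t_f$ \\
$g\vee h$ & at least one true & left & left & $t_f^-$ \\ \hline
\end{tabular}
\end{center}
In particular, $\cT_\sigma=t_o=\cT_\alpha$.

Conversely, let $\sigma$ be a switching of $\cN'$ with $\cT_\sigma=\cT_\alpha$. We show by induction that, if $f$ is true, then $y_f$ does not use its early port. By Lemma~\ref{basic}(ii), it suffices to find two leaves of $t_f^-$ whose last common ancestor in $\cN'_\sigma$ lies above that port.

Let $f$ be a true input with variable $\ell$, so that $t_f^-=(x_f,\ell)$. If $\ell$ used its port in the other input $f'$, then $\cT_\sigma$ would display $\ell x_{f'}|x_f$, which $\cT_\alpha$ does not. So $x_f$ and $\ell$ have last common ancestor $V_f$.

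If $f=g\wedge h$ is true, then $y_g$ and $y_h$ use their late ports by induction, and their last common ancestor is $V_f$.

Finally, let $f=g\vee h$ be true. If $g$ is true, then $y_g$ uses its late port. Whichever port $V_h$ uses, the last common ancestor of $y_g$ and $x(h)$ is $V_f$ or its left child. Both lie above the early port of $y_f$. If $h$ is true, the same holds for $y_h$ and $x(g)$.

This completes the induction. The only port of $y_o$ is early, so $o$ is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{containment}]
By Lemma~\ref{evaluate}, $T(\cN)\subseteq T(\cN')$ if and only if $I$ is unsatisfiable. Membership of coNP follows from Lemma~\ref{locate}.
\end{proof}

\section{The Algorithm}
\label{algorithm}

In this section $\cN'$ is a binary galled network on $X$, and $\cN$ is any network on $X$. We show that a smallest witness to $T(\cN)\not\subseteq T(\cN')$ has a simple shape, and that it can be assembled in $\cN$ a few leaves at a time.

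We use the theorem of Fortune, Hopcroft, and Wyllie~\cite{for80} on subgraph homeomorphism in acyclic digraphs. The following form is obtained from it by trying all positions for the vertices that are not prescribed.

\begin{theorem}
For each fixed $c$, the following can be decided in polynomial time. Given an acyclic digraph $D$, a rooted forest $F$ with at most $c$ vertices, and prescribed positions in $D$ for some vertices of $F$, does $D$ contain a subdivision of $F$ with these vertices in their positions?
\label{fhw}
\end{theorem}

\subsection{Multi-labelled trees}

We begin with the decomposition used in~\cite{gun17,wel18}. Let $K$ be a component of the forest obtained from $\cN'$ by deleting its reticulations, and let $X_K$ be the set of leaves below the root of $K$ in $\cN'$. The parents of each reticulation lie in a single component. So the components are arranged in a tree, and every leaf in $X_K$ verifies the root of $K$. Choose a representative from each set $X_K$.

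Form a tree $\cM_K$ from $K$ as follows. For each arc from $K$ to a reticulation, attach a new leaf, labelled by the representative of the component directly beneath that reticulation. Leaves of $\cN'$ in $K$ keep their labels. Let $Y_K$ be the set of labels of $\cM_K$. Each label has one or two {\em copies}.

An {\em embedding} in $\cM_K$ of a tree $t$ on a subset of $Y_K$ is a choice of one copy of each leaf of $t$ such that the chosen copies induce $t$. If there is one, then $\cM_K$ {\em displays} $t$.

Let $\cT$ be a tree on $X$. If every $X_K$ is a cluster of $\cT$, then $\cT$ is determined by the restrictions $\cT|Y_K$. Moreover, the choices made by a switching for different components are independent. Hence $\cN'$ displays $\cT$ if and only if, for every $K$, the set $X_K$ is a cluster of $\cT$ and $\cM_K$ displays $\cT|Y_K$.

The set $X_K$ is a cluster of every tree in $T(\cN)$ if and only if $\cN$ displays no triple $ac|b$ with $a,b\in X_K$ and $c\notin X_K$. Theorem~\ref{fhw} tests this. So fix $K$, and write $\cM=\cM_K$ and $Y=Y_K$. An {\em obstruction} is a tree on a subset of $Y$ that is displayed by $\cN$ but not by $\cM$. It remains to decide whether an obstruction exists.

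\subsection{Ladders}

All trees in this subsection have their leaves in $Y$. The {\em top} of an embedding in $\cM$ is the last common ancestor of the chosen copies. A tree $t$ {\em fits below} a vertex $u$ if some embedding of $t$ has its top below $u$. A {\em seat} of $t$ is a lowest vertex that $t$ fits below. Seats are pairwise non-comparable, and each lies above a copy of every leaf of $t$, so there are at most two. A tree $(t_1,t_2)$ fits below $u$ if and only if $t_1$ and $t_2$ have non-comparable seats below $u$.

Say that $t$ {\em covers} $u$ if every embedding of $t$ has its top above $u$. Say that $t$ {\em meets} $u$ if every embedding has its top comparable with $u$. Each property passes from a restriction of $t$ to $t$, and a tree that meets $u$ also meets every vertex above $u$. If $t_1$ covers $u$ and $t_2$ meets $u$, then $\cM$ does not display $(t_1,t_2)$.

\begin{lemma}
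If $u$ is the only seat of $t$, then some restriction of $t$ to at most three leaves meets $u$.
\label{meet}
\end{lemma}

\begin{proof}
Call a copy {\em outside} if it is not below $u$. Each leaf of $t$ has at most one outside copy, and an embedding whose top is not comparable with $u$ uses only outside copies. If some leaf has no outside copy, take that leaf.

Otherwise, let $w$ be the last common ancestor of the outside copies of the leaves of $t$. If $w$ is above $u$, take two leaves whose outside copies have last common ancestor $w$. If not, then $w$ is not comparable with $u$. As $u$ is the only seat, the outside copies then induce a tree other than $t$, and we take three leaves on which the two trees differ.
\end{proof}

A label $y$ {\em lifts} $u$ to $u'$ if $y$ has two copies, exactly one of them is below $u$, and $u'$ is their last common ancestor. Suppose that $t$ covers $u$ and that $y$ lifts $u$ to $u'$. In an embedding of $(t,y)$, the top of $t$ is above one copy of $y$, so the other copy is used and is not below the top of $t$. Hence
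\begin{equation}
\text{every embedding of $(t,y)$ has top exactly $u'$.}
\label{exact}
\end{equation}

A {\em ladder} is a tree $t_k$, with $k\ge0$, for which there are trees $t_0,\ldots,t_k$ and vertices $u_0,\ldots,u_k$ of $\cM$ such that
\begin{enumerate}[(i)]
\item $t_0$ has at most $13$ leaves and covers $u_0$; and
\item for $1\le i\le k$, we have $t_i=(t_{i-1},y_i)$, where $y_i$ lifts $u_{i-1}$ to $u_i$.
\end{enumerate}
The ladder {\em ends at} $u_k$. By~(\ref{exact}), each $t_i$ covers $u_i$.

\begin{lemma}
If $u$ is the only seat of $t$, then some restriction of $t$ is a ladder ending at $u$.
\label{ladder}
\end{lemma}

\begin{proof}
We use induction on the size of $t$. A single leaf with only one seat covers that seat. So let $t=(t_1,t_2)$, and label the children $v_1,v_2$ of $u$ so that $t_i$ fits below $v_i$.

A restriction of $t$ covers $u$ if it meets $u$ and fits below neither $v_1$ nor $v_2$. By Lemma~\ref{meet}, three leaves suffice to meet $u$. We show for each $i$ that either the lemma follows by induction, or some restriction of $t$ to at most five leaves does not fit below $v_i$. If the second alternative holds for both $i$, then a restriction to at most $3+5+5$ leaves covers $u$, and it is a ladder with $k=0$. By symmetry, take $i=1$.

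Each leaf of $t_2$ has at most one copy below $v_1$. So, if $t_2$ does not fit below $v_1$, then neither does some restriction of it to at most three leaves. Otherwise, $t_2$ has a unique embedding below $v_1$, with top $p$ say. Choose a restriction $t_2'$ of $t_2$ to at most two leaves whose unique embedding below $v_1$ also has top $p$. Since $t$ does not fit below $v_1$, every seat of $t_1$ below $v_1$ is comparable with $p$.

If there are two such seats, then both are below $p$. Any leaf $a$ of $t_1$ then has both copies below $p$, and $(a,t_2')$ does not fit below $v_1$. So assume that $t_1$ has exactly one seat $q$ below $v_1$. There are three cases.

First suppose that $q$ is below $p$. Apply Lemma~\ref{meet} within the subtree of $\cM$ rooted at $v_1$. This gives a restriction $t_1'$ of $t_1$ to at most three leaves that meets $q$, and hence $p$, in this subtree. Then $(t_1',t_2')$ does not fit below $v_1$.

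Next suppose that $q$ is strictly above $p$, and that $t_1$ has a second seat in $\cM$. Then each leaf of $t_1$ has just one copy below $v_1$. Let $t_1'$ be the restriction to two leaves whose copies below $v_1$ have last common ancestor $q$. Again, $(t_1',t_2')$ does not fit below $v_1$.

Lastly, suppose that $q$ is strictly above $p$ and is the only seat of $t_1$. Any leaf $y$ of $t_2$ has one copy below $q$ and one below $v_2$, so $y$ lifts $q$ to $u$. By induction, some restriction $t'$ of $t_1$ is a ladder ending at $q$. Then $(t',y)$ is the required ladder.
\end{proof}

\begin{lemma}
If $\cM$ does not display $\cT$, then $\cT$ has a restriction $(t,z)$, where $t$ is a ladder ending at a vertex $u$, and $z$ is a tree with at most three leaves that meets $u$.
\label{shape}
\end{lemma}

\begin{proof}
Let $(t_1,t_2)$ be a minimal pendant subtree of $\cT$ that $\cM$ does not display. Both $t_1$ and $t_2$ have seats, and every seat of one is comparable with every seat of the other.

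Suppose that one of them, say $t_2$, has two seats. Every seat of $t_1$ is then above both, so $t_1$ has a single seat $u$, and any leaf $z$ of $t_2$ meets $u$. Otherwise each has a single seat, and we may assume that the seat $u$ of $t_1$ is above that of $t_2$. Lemma~\ref{meet} then gives a restriction $z$ of $t_2$ that meets $u$. In both cases, apply Lemma~\ref{ladder} to $t_1$.
\end{proof}

A ladder may be long, but the next lemma shows that only a few leaves need attention at any one time. For a vertex $g$ of $\cN$, let $D(g)$ be the set of vertices below $g$.

\begin{lemma}
Let $\cT$ be an obstruction with the fewest leaves. Then $\cT=(t_k,z)$ as in Lemma~\ref{shape}. Fix an embedding of $\cT$ in $\cN$, and let $g_i$ be the vertex corresponding to the root of $t_i$. If $i\ge1$ and $i+2\le j\le k$, then $y_j\notin D(g_i)$.
\label{narrow}
\end{lemma}

\begin{proof}
The restriction given by Lemma~\ref{shape} is an obstruction, so it equals $\cT$. If $y_j$ had a copy below $u_{j-2}$, then it would lift $u_{j-2}$ to $u_j$, and deleting $y_{j-1}$ would give a smaller obstruction. So $y_j$ has no copy below $u_{j-2}$, and hence none below $u_i$.

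Suppose that $\cN$ has a directed path from $g_i$ to $y_j$, and let $p$ be its last vertex in the embedding of $t_i$. The path leaves $p$ by an arc not in that embedding. Since vertices have out-degree at most two, $p$ subdivides an arc of $t_i$. So $\cN$ displays a tree $t'$ obtained by attaching $y_j$ to an arc of $t_i$.

By~(\ref{exact}), every embedding of $t'$ in $\cM$ has top $u_i$. But $y_j$ has no copy below $u_i$, so there is no such embedding. Thus $t'$ is an obstruction with fewer leaves than $\cT$, a contradiction.
\end{proof}

\subsection{The search}

A {\em record} is a triple $R=(g,u,F)$. Here $g$ is a vertex of $\cN$, $u$ is a vertex of $\cM$, and $F$ is a set of at most four pairs $(h,f)$, where $h\in D(g)$ and $f$ is a tree on at most three elements of $Y$. A {\em realisation} of $R$ consists of the following vertex-disjoint subgraphs of $\cN$:
\begin{enumerate}[(i)]
\item an embedding, with root $g$, of some tree $t$ that covers $u$; and
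\item for each $(h,f)\in F$, an embedding of $f$ together with a path, possibly trivial, from $h$ to its root.
\end{enumerate}
Every realisation lies in $D(g)$. Note that the record does not store $t$.

Call $g$ and the vertices $h$ occurring in $F$ the {\em entries} of $R$. Obtain a digraph from $\cN$ by deleting all arcs out of the entries and all other vertices of $D(g)$. An {\em extension} of $R$ is a rooted forest in this digraph whose leaves are the entries and at most five further elements of $Y$.

An extension meets a realisation only at the entries, so their union is a forest in $\cN$. A component of the extension {\em yields} the tree obtained by substituting a symbol $t$ for $g$, substituting $f$ for $h$ for each $(h,f)\in F$, and suppressing vertices with one child.

The record $R$ {\em leads to} a record $(g',u',F')$ if it has an extension whose components are as follows. One component has root $g'$, of out-degree two, and yields $(t,y)$ for a label $y$ that lifts $u$ to $u'$. The others correspond to the pairs $(h',f')\in F'$, with the component for $(h',f')$ having root $h'$ and yielding $f'$. The record $R$ is {\em final} if it has a connected extension that yields $(t,z)$, where $z$ has at most three leaves and meets $u$.

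\medskip
\noindent {\sc FindObstruction}$(\cN,\cM)$
\begin{enumerate}[1.]
\item If there is an obstruction with at most $16$ leaves, return {\bf Yes}.
\item Mark every record that has a realisation with at most $18$ leaves in total.
\item While some marked record leads to an unmarked record, mark the latter.
\item Return {\bf Yes} if some marked record is final, and {\bf No} otherwise.
\end{enumerate}

\begin{lemma}
{\sc FindObstruction} returns {\bf Yes} if and only if an obstruction exists.
\label{correct}
\end{lemma}

\begin{proof}
If $R$ has a realisation and leads to $R'$, then $R'$ has a realisation, by~(\ref{exact}). So every marked record has a realisation. If a marked record is final, then $\cN$ displays a tree $(t,z)$ in which $t$ covers $u$ and $z$ meets $u$. This tree is an obstruction.

Conversely, let $\cT=(t_k,z)$ be an obstruction with the fewest leaves, and let $E$ be an embedding of it in $\cN$. If $k=0$, then Step~1 returns {\bf Yes}. So assume $k\ge1$, and let $1\le i\le k$.

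The set $D(g_i)$ is closed under taking descendants, so the part of $E$ inside it is a union of pendant subtrees of $E$. One of these is the embedding of $t_i$. By Lemma~\ref{narrow}, the others contain only leaves of $z$ and, if $i<k$, possibly $y_{i+1}$. So there are at most four others, and each corresponds to $y_{i+1}$ or to a pendant subtree of $z$. Recording their roots and the corresponding trees gives a record $R_i=(g_i,u_i,F_i)$.

The realisation of $R_1$ given by $E$ has at most $13+2+3$ leaves, so $R_1$ is marked in Step~2. For $i<k$, the part of $E$ in $D(g_{i+1})-D(g_i)$, together with the entries of $R_i$ and the arcs of $E$ joining this part to them, is an extension of $R_i$. Its further leaves are among $y_{i+1}$, $y_{i+2}$, and the leaves of $z$. It shows that $R_i$ leads to $R_{i+1}$. Hence $R_k$ is marked. In the same way, the part of $E$ outside $D(g_k)$ shows that $R_k$ is final.
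\end{proof}

\section{Running Time}
\label{running}

We complete the proof of Theorem~\ref{galled} by checking that every step takes polynomial time. We make no attempt to optimise the exponent.

There are at most as many components $K$ as vertices of $\cN'$. For each of them, the test that $X_K$ is always a cluster takes $O(|X|^3)$ applications of Theorem~\ref{fhw}. Now consider one call of {\sc FindObstruction}. A record is specified by at most five vertices of $\cN$, one vertex of $\cM$, and at most four trees with at most three leaves each. So there are polynomially many records.

There are also polynomially many trees on at most $18$ elements of $Y$. Each has at most $2^{18}$ choices of copies in $\cM$. We can therefore determine in polynomial time which of them $\cM$ displays, and which vertices they cover or meet.

Steps~1 and~2 then ask whether $\cN$ contains subdivisions of polynomially many forests of bounded size. An extension has at most ten leaves. So deciding whether one record leads to another, or whether a record is final, also reduces to polynomially many such questions. Theorem~\ref{fhw} answers each of them in polynomial time, and Step~3 is a search in a digraph whose vertices are the records.

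Finally, $T(\cN)\subseteq T(\cN')$ if and only if every cluster test succeeds and, by Lemma~\ref{correct}, every call of {\sc FindObstruction} returns {\bf No}. If both networks are binary and galled, then applying this test in both directions decides whether $T(\cN)=T(\cN')$. This proves Theorem~\ref{galled}.

\end{document}
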